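\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{remark}[dfn]{Remark}
\theoremstyle{plain}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{cor}[dfn]{Corollary}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\dv}{{\rm div}\,}
\newcommand{\DV}{{\rm Div}\,}
\newcommand{\hdv}{\widehat{\rm div}\,}
\newcommand{\hDV}{\widehat{\rm Div}\,}
\newcommand{\hn}{\widehat\nabla}
\newcommand{\jp}[1]{[\![#1]\!]}
\newcommand{\tg}{{\rm tan}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\pd}{\partial}
\newcommand{\ep}{\epsilon}
\newcommand{\BR}{{\mathbb R}}
\newcommand{\BC}{{\mathbb C}}
\newcommand{\CA}{{\mathcal A}}
\newcommand{\CB}{{\mathcal B}}
\newcommand{\CE}{{\mathcal E}}
\newcommand{\CF}{{\mathcal F}}
\newcommand{\CG}{{\mathcal G}}
\newcommand{\CL}{{\mathcal L}}
\newcommand{\CO}{{\mathcal O}}
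\newcommand{\CQ}{{\mathcal Q}}
\newcommand{\CR}{{\mathcal R}}
\newcommand{\ba}{{\mathbf a}}
\newcommand{\bb}{{\mathbf b}}
\newcommand{\bff}{{\mathbf f}}
\newcommand{\bg}{{\mathbf g}}
\newcommand{\bh}{{\mathbf h}}
\newcommand{\bn}{{\mathbf n}}
\newcommand{\bu}{{\mathbf u}}
\newcommand{\bv}{{\mathbf v}}
\newcommand{\bD}{{\mathbf D}}
\newcommand{\bI}{{\mathbf I}}
\newcommand{\bM}{{\mathbf M}}
\newcommand{\bS}{{\mathbf S}}
\newcommand{\bT}{{\mathbf T}}
\newcommand{\bV}{{\mathbf V}}

\begin{document}
\title{On the compressible-incompressible two phase problem\\
with phase transition: existence, non-uniqueness\\
and the critical condensation rate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the free boundary problem for a viscous heat-conducting gas and an
incompressible liquid separated by a sharp interface with surface tension and
phase transition. Its local theory is governed by the phase flux $\jmath$ and an
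explicit critical value $\jmath_c>0$. Smooth compatible data of any size with
$\jmath>-\jmath_c$ have a smooth solution, even when the flux changes sign.
This solution is unique if and only if no evaporation takes place. Otherwise
uncountably many smooth solutions have the same data, and this happens
arbitrarily close to equilibrium. If the condensation rate exceeds $\jmath_c$ at
one point, the problem is ill-posed in the sense of Hadamard. The main step is a
Volterra transformation of the density, which removes the known loss of
regularity in the kinetic equation.
\end{abstract}

\noindent{\small\textbf{Mathematics Subject Classification.}
Primary: 35R35; Secondary: 35Q30, 76T10, 35A02.}

\vskip0.5pc\noindent
{\small\textbf{Keywords.} two phase flow, phase transition, surface tension,
local existence, non-uniqueness, Lopatinski determinant}

\section{Introduction}

In this paper, we determine when the nonlinear problem behind Shibata's linear
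theory \cite{S} is locally solvable and when its solution is unique. The
problem reads as follows. Let $\Omega$ be $\BR^N$ or a flat $N$-dimensional
torus, $N\geq2$. The liquid fills a bounded open set $\Omega_-(t)$ with smooth
compact boundary $\Gamma(t)$, and the gas fills
$\Omega_+(t)=\Omega\setminus\overline{\Omega_-(t)}$. Let $\bn$ be the unit normal
pointing into the gas, $V_\Gamma$ the normal velocity and
$H_\Gamma=-{\rm div}_\Gamma\bn$. We write $v_\pm=v|_{\Omega_\pm(t)}$ and
$\jp{v}=v_--v_+$. The density $\rho$, velocity $\bu$, pressure $\pi$ and
temperature $\theta$ satisfy, in $\Omega_\pm(t)$,
\begin{equation}\label{eq}
\begin{split}
&\pd_t\rho_++\dv(\rho_+\bu_+)=0,\qquad \dv\bu_-=0,\\
&\rho(\pd_t\bu+\bu\cdot\nabla\bu)-\DV\bT=0,\\
&\rho\kappa(\pd_t\theta+\bu\cdot\nabla\theta)-\dv(d\nabla\theta)
=\bS:\nabla\bu-Q\,\dv\bu,
\end{split}
\end{equation}
and, on $\Gamma(t)$,
\begin{equation}\label{jump}
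\begin{aligned}
&\jp{1/\rho}\jmath^2\bn-\jp{\bT\bn}=-\sigma H_\Gamma\bn,
&\quad&\jp{\bu}_\tg=0,\\
&\jmath\jp{\theta\eta}-\jp{d\nabla\theta}\cdot\bn=0,
&&\jp{\theta}=0,\\
&\jp{\psi}+\jp{1/(2\rho^2)}\jmath^2-\jp{\rho^{-1}\bn\cdot\bT\bn}=0,
&&\jp{\rho}V_\Gamma=\jp{\rho\bu}\cdot\bn .
\end{aligned}
\end{equation}
Here $\rho_-$ and $\sigma$ are positive constants, $\bT=\bS-\pi\bI$, and, with
$\bD(\bu)=\frac12(\nabla\bu+{}^T\nabla\bu)$,
$$\bS_+=2\mu_+\bD(\bu_+)+(\nu_+-\mu_+)\dv\bu_+\bI,\qquad
\bS_-=2\mu_-\bD(\bu_-).$$
In the gas, $\pi_+,\mu_+,\nu_+,\kappa_+,d_+,Q_+$, the free energy $\psi_+$ and the
entropy $\eta_+$ are smooth functions of $(\rho_+,\theta_+)$. In the liquid,
$\mu_-,\kappa_-,d_-,\psi_-,\eta_-$ are smooth functions of $\theta_-$, and $Q_-=0$.
We assume only that $\mu_\pm,\nu_+,\kappa_\pm,d_\pm$ are positive. The phase flux
is\footnote{We use the formula for $\jmath$ derived in \cite[Sect.~2]{S0} and the
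normalization of $\bS$ used in the computations of \cite[Sect.~3]{S}. The heat
equation written in \cite{S} and the thermodynamic choice
$Q_+=\theta\pd_\theta\pi_+$ are both covered.}
$$\jmath=\jp{\bu}\cdot\bn\,/\,\jp{1/\rho}.$$
The last condition in \eqref{jump} is the kinetic equation. It gives
$\jmath=\rho_\pm(\bu_\pm\cdot\bn-V_\Gamma)$, so $\jmath>0$ means evaporation and
$\jmath<0$ means condensation.

\begin{dfn}\label{def}
A \emph{state} on $[0,T]$ is a smooth family $\Gamma(t)$ with functions
$\rho_+,\bu_\pm,\pi_-,\theta_\pm$, smooth up to $\Gamma(t)$ from either side, such
that $\rho_+$ and $\theta$ have positive lower bounds and $\rho_+<\rho_-$ on
$\Gamma(t)$. If $\Omega=\BR^N$, we require that
$(\rho_+-\rho_*,\bu_+,\theta_+-\theta_*)$ and all its derivatives be square
integrable, where $\rho_*,\theta_*>0$ are fixed constants. A \emph{smooth
solution} is a state satisfying \eqref{eq} and \eqref{jump}. Data
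$(\Gamma_0,\rho_{0+},\bu_{0\pm},\theta_{0\pm})$ are \emph{compatible} if they are the
initial value of a state satisfying these equations to infinite order at $t=0$.
\end{dfn}

Compatibility is necessary for the existence of a smooth solution. It leaves
the interface, the liquid data, the gas density and the initial flux arbitrary
(Lemma \ref{lem:comp}). We define a positive function on the interface by
\begin{equation}\label{jc}
\jmath_c=\frac{\sigma\rho_-}{2\mu_+\mu_-(\rho_--\rho_+)^2}
\Bigl\{\mu_+(\rho_-^2-\rho_+^2)
+\nu_+(\mu_++\mu_-)\Bigl(\frac{\rho_-^2}{\mu_-}+\frac{\rho_+^2}{\mu_+}\Bigr)\Bigr\}.
\end{equation}
Our main results are the following three theorems.

\begin{thm}\label{thm:ex}
{\rm(1)} For any compatible data with $\jmath>-\jmath_c$ on $\Gamma_0$, problem
\eqref{eq}, \eqref{jump} has a smooth solution on some interval $[0,T]$, $T>0$.

{\rm(2)} Let $U$ be a smooth solution on $[0,T]$ with $\jmath>-\jmath_c$. If a
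sequence of compatible data tends to the data of $U$ in $C^\infty$, then all but
finitely many of them have smooth solutions on $[0,T]$, which can be chosen to
tend to $U$ in $C^\infty$.
\end{thm}

Let $\CF(U)$ denote the residuals of the equations, written in a fixed domain,
and let $|\cdot|_{m,T'}$ be the parabolic Sobolev norm of order $2m$ over the time
interval $[0,T']$ (see Sect.~2). A smooth function is \emph{flat} if it vanishes
to infinite order at $t=0$. We call a state $U$ \emph{stable} if, for some $m$ and
$C$,
\begin{equation}\label{stable}
|W|_{0,T'}\leq C|\CF(U+W)-\CF(U)|_{m,T'}\qquad(0<T'\leq T)
\end{equation}
for all flat $W$ in some $C^\infty$ neighbourhood of $0$. Thus any finite loss of
derivatives is allowed.

\begin{thm}\label{thm:un}
Let $U$ be a smooth solution on $[0,T]$ with $\jmath>-\jmath_c$.

{\rm(1)} If $\jmath\leq0$ everywhere, then $U$ is stable, and it is the only smooth
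solution with its initial data on any interval $[0,T']$, $T'\leq T$.

{\rm(2)} If $\jmath>0$ at one point and one time, then every $C^\infty$
neighbourhood of $U$ contains uncountably many smooth solutions on $[0,T]$ with
the same initial data.
\end{thm}

\begin{thm}\label{thm:ill}
Let $U$ be a smooth solution, or any state for which $\CF(U)$ is flat. If
$\jmath<-\jmath_c$ at one point of $\Gamma_0$, then $U$ is not stable.
\end{thm}

In particular, the problem is locally well-posed for compatible data with
$-\jmath_c<\jmath<0$. By an equilibrium we mean a solution in which $\Omega_-$ is a
fixed ball, $\bu=0$, and $\rho_+,\theta,\pi_-$ are constant.

\begin{cor}\label{cor}
For any $T>0$, every $C^\infty$ neighbourhood of an equilibrium contains data with
uncountably many smooth solutions on $[0,T]$.
\end{cor}

\begin{remark}
(1) Compressible-incompressible flows without phase transition were studied by
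Denisova \cite{D} and by Kubo, Shibata and Soga \cite{KSS}. For two incompressible
phases with phase transition, well-posedness is due to Pr\"uss, Shibata, Shimizu
and Simonett \cite{PSSS} and Pr\"uss, Shimizu and Wilke \cite{PSW}. For the present
model, Shibata \cite{S} proved maximal $L_p$-$L_q$ regularity for a half-space
problem with zero background flux, from which the density has been removed. His
preprint \cite{S0} states local well-posedness near a flat interface. Watanabe
\cite{W1} pointed out a loss of regularity in that approach: the kinetic equation
needs $\rho_+\in W^{2-1/q}_q$ on the interface, while the continuity equation gives
only $W^1_q$ in the gas. He avoided the loss by replacing the gas with a Korteweg
fluid \cite{W1,W2,W3}. As far as we know, the original problem has remained open.

(2) The source of non-uniqueness is that an evaporating interface is an inflow
boundary for the continuity equation. For fixed domains it is classical that the
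density must be prescribed there (see \cite{VZ}), and \eqref{jump} contains no
such additional condition. All the solutions in Theorem \ref{thm:un} are smooth
and obey the same balance laws, so these laws cannot select one of them. Our
interfaces are compact, so the theorem does not literally apply to the geometry
of \cite{S0}, but the mechanism is local.

(3) The trace of $\rho_+$ is of principal order in the kinetic equation, and this
produces the threshold \eqref{jc}. We remove the coupling by a change of unknown
which is valid for both signs of $\jmath$ and at its zeros. It is a
pseudodifferential version of the backstepping transformation of control theory
\cite{KS}. The half-space calculation follows the pattern of \cite{S}, with a
convective term that already appears in \cite{PSW}. We also use the Nash--Moser
method \cite{H,SR}, Alinhac's good unknown \cite{A} and Lax's argument for
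ill-posedness \cite{L}.

(4) We work with smooth solutions on finite time intervals. We do not treat the
borderline $\jmath=-\jmath_c$, and Theorem \ref{thm:ill} does not assert
non-existence.
\end{remark}

\noindent\textbf{Notation}~ $H^r$ is the $L_2$ Sobolev space, $[A,B]=AB-BA$, and
$a_+=\max(a,0)$ when $a$ is an exponent. The subscript $\tg$ denotes the part
orthogonal to $\bn$. We write $\ell(f_1,f_2,\dots)$ for a linear combination of the
components of the $f_i$ with coefficients depending on the state at which we
linearize. The letters $C$ and $c$ denote positive constants.

The plan is as follows. Sect.~2 states the main theorem for the linearized
problem. Sect.~3 solves a model problem, Sect.~4 collects estimates for standard
auxiliary problems, and Sect.~5 analyzes the Lopatinski determinant. Sect.~6
proves the linear theorem, and Sect.~7 proves the results above.

\section{Main results for the linearized problem}

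Fix a state $U^0$ on $[0,T]$, with interface $\Gamma^0(t)$ and normal $\bn^0$. Let
$\Gamma$ and $\Omega_\pm$ be its interface and phases at $t=0$. Near $\Gamma$ we use
normal coordinates $(x',s)\in\Gamma\times(-s_0,s_0)$, with $s>0$ in $\Omega_+$. Let
$\chi\in C_0^\infty(-s_0,s_0)$ satisfy $0\leq\chi\leq1$ and $\chi=1$ near $0$.
By the isotopy extension theorem there are diffeomorphisms $\Phi^0(t,\cdot)$ of
$\Omega$, equal to the identity for $t=0$ and outside a compact set, with
$\Phi^0(t,\Gamma)=\Gamma^0(t)$ and $\pd_s\Phi^0=\bn^0$ on $\Gamma$.

A nearby interface is parametrized by $\Phi^0+h\bn^0$, where $h=h(t,x')$ is small.
With $\bn$ its normal, we set
\begin{equation}\label{Phi}
\Phi=\Phi^0+\CR(h\bn^0)+s\CR(\bn-\bn^0),\qquad
\CR f=\chi(s)e^{s^2\Delta_\Gamma}f.
\end{equation}
Then $\Phi(t,\cdot)$ is a diffeomorphism, and $\Phi=\Phi^0+h\bn^0$,
$\pd_s\Phi=\bn$ on $\Gamma$. By the spectral theorem, $s^k\CR$ maps $H^r(\Gamma)$ into
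$H^{r+k+1/2}(\Omega)$ whenever the last index is a nonnegative integer. We pull all
functions back by $\Phi$, keeping Cartesian components, and write
$U=(\rho_+,\bu_\pm,\pi_-,\theta_\pm,h)$. The pulled back operators are denoted by
$\hn,\hdv,\hDV$. On $\Gamma$ we have $\hn=\nabla_g+\bn\pd_s$, where $g$ is the
metric induced by $\Phi$.

As in \cite{S}, we solve the normal momentum balance and the third line of
\eqref{jump} for the two normal stresses:
\begin{equation}\label{normal}
\bn\cdot\bT_\pm\bn=\sigma_\pm H_\Gamma+G_\pm(\rho_+,\theta_+,\theta_-,\jmath),
\qquad\sigma_\pm=\sigma\rho_\pm/\jp{\rho},
\end{equation}
with smooth $G_\pm$. We let $\CF(U)$ consist of the residuals of \eqref{eq}, of
\eqref{normal} and of the two thermal interface conditions, the one-forms
$\jp{\bu}\cdot d\Phi$ and $\jp{\bS\bn}\cdot d\Phi$ on $\Gamma$, and the function
$\jp{\rho(\bu-\pd_t\Phi)}\cdot\bn$. The problem is $\CF(U)=0$.

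For functions on $\Omega$, $\Omega_\pm$ or $\Gamma$ we set
$$|f|_{m,T'}=\sum_{k\leq m}\|\pd_t^kf\|_{L_2((0,T'),H^{2m-2k})},\qquad
|f|_m=|f|_{m,T}.$$
``Smooth'' means that all these norms are finite, and they define the $C^\infty$
topology. They satisfy the usual interpolation inequalities. For flat functions
the constants are independent of $T'$, as extension by zero to $t<0$ shows. Let
$U=U^0+V$ with $|V|_{m_0}\leq\delta$, where $m_0$ is large and $\delta$ small. The
chain rule, Sobolev's inequality and interpolation give
\begin{equation}\label{Ftame}
\begin{split}
|\CF'(U)W|_m&\leq C_m(|W|_{m+m_0}+|V|_{m+m_0}|W|_{m_0}),\\
|\CF''(U)(W,W)|_m&\leq C_m(1+|V|_{m+m_0})|W|_{m+m_0}^2.
\end{split}
\end{equation}

We now compute $\CF'(U)$. The continuity equation contains the vector field
$X=\pd_t+\bb\cdot\nabla$, where $\bb=(\nabla\Phi)^{-1}(\bu_+-\pd_t\Phi)$. On $\Gamma$,
$$X=X_\Gamma+w\pd_s,\qquad X_\Gamma=\pd_t+\bb'\cdot\nabla',\qquad
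w=(\bu_+-\pd_t\Phi)\cdot\bn.$$
We also set
$$J=\frac{\jp{\bu}\cdot\bn^0}{\bn\cdot\bn^0},\qquad
\ba=\frac{\rho_-}{\jp{\rho}}\jp{\bu}_\tg,\qquad
\rho_d=\chi\jp{\rho}+1-\chi.$$
If $U$ satisfies the kinetic equation and $\jp{\bu}_\tg=0$, then
\begin{equation}\label{shell}
w=\jmath/\rho_+,\qquad J=\jmath\jp{1/\rho},\qquad\ba=0.
\end{equation}
For a variation $W=(\dot\rho,\dot\bu,\dot\pi,\vartheta,\dot h)$ put
$\varrho=\dot\rho/\rho_d$ and $\zeta=(\bn\cdot\bn^0)\dot h$. Let $\dot\Phi$ be the
variation of \eqref{Phi}, and $\Theta=(\dot\Phi,\nabla\dot\Phi)$. The variations of
the normal and of the curvature are $-\nabla_g\zeta+\ell(\zeta)$ and
$\Delta_g\zeta+\ell(\zeta,\nabla'\zeta)$. Let $\bT(\bv,q)$ denote $\bS_+(\bv_+)$ in the
gas and $\bS_-(\bv_-)-q\bI$ in the liquid, formed with $\hn$ and the viscosities of
$U$. Write $\dot\bT=\bT(\dot\bu,\dot\pi)$. Then $\CF'(U)W=F$ takes the form
\begin{align}
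&X\varrho+\rho_d^{-1}\rho_+\hdv\dot\bu_+
=f_1+\ell(\varrho,\dot\bu,\Theta,\pd_t\dot\Phi)&&\text{in }\Omega_+,\label{L1}\\
&X_\Gamma\zeta+\ba\cdot\nabla_g\zeta+w\varrho
-\jp{\rho\dot\bu}\cdot\bn/\jp{\rho}=f_2+\ell(\zeta)&&\text{on }\Gamma,\label{L2}
\end{align}
together with
\begin{equation}\label{L3}
\begin{aligned}
&\rho\pd_t\dot\bu-\hDV\dot\bT=\bff_3+\ell_1,\quad
\rho\kappa\pd_t\vartheta-\hdv(d\hn\vartheta)=f_4+\ell_1&&\text{in }\Omega_\pm,\\
&\hdv\dot\bu_-=f_5+\ell(\Theta)&&\text{in }\Omega_-,\\
&\jp{\dot\bu}_\tg+J\nabla_g\zeta=\bff_6+\ell(\zeta),\quad
\jp{\vartheta}=f_7&&\text{on }\Gamma,\\
&\jp{\dot\bT\bn}_\tg=\bff_8+\ell_0,\quad
\jp{d\hn\vartheta}\cdot\bn=f_9+\ell_0&&\text{on }\Gamma,\\
&\bn\cdot\dot\bT_\pm\bn-\sigma_\pm\Delta_g\zeta=f_\pm+\ell_0&&\text{on }\Gamma.
\end{aligned}
\end{equation}
Here each $f$ is of the form $\ell(F)$, and $\ell_0$ stands for terms
$\ell(\varrho,\dot\bu,\vartheta,\Theta)$. The symbol $\ell_1$ stands for such terms,
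their first spatial derivatives and $\ell(\pd_t\dot\Phi)$. To obtain \eqref{L2} we
used $\jp{\rho(\bu-\pd_t\Phi)}=\jp{\rho}(\bu_+-\pd_t\Phi)+\rho_-\jp{\bu}$. It is
essential that the same $w$ appears in \eqref{L1} and \eqref{L2}.

We call $U^0$ \emph{admissible} if it satisfies the kinetic equation,
$\jp{\bu}_\tg=0$ and $\jmath>-\jmath_c$ on $[0,T]\times\Gamma$.

\begin{thm}\label{thm:lin}
Let $U^0$ be admissible. There are $m_0$ and $\delta>0$ such that the following
holds for every $U=U^0+V$ with $V$ smooth and $|V|_{m_0}\leq\delta$.

{\rm(1)} For each flat $F$ there is a flat $W$, depending linearly on $F$, with
$\CF'(U)W=F$ and
$$|W|_m\leq C_m(|F|_{m+m_0}+|V|_{m+m_0}|F|_{m_0})\qquad(m\geq0).$$

{\rm(2)} If $w\leq0$ on $[0,T]\times\Gamma$, then every flat $W$ satisfies
$$|W|_{0,T'}\leq C|\CF'(U)W|_{m_0,T'}\qquad(0<T'\leq T).$$

{\rm(3)} If $w>0$ somewhere, then $\CF'(U)W=0$ for some flat $W\neq0$.
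\end{thm}

Since $\CF'(U)$ is real, we may work with complex-valued unknowns and take real
or imaginary parts at the end.

\section{Solution formulas for the model problem}

For the motion of the interface, a time derivative has the same order as a space
derivative, so the inertial terms in \eqref{L3} are of lower order. We therefore
consider the following constant coefficient problem in
$\BR^N_\pm=\{\pm s>0\}$, $s=x_N$:
\begin{equation}\label{model}
\begin{aligned}
&\mu_+\Delta\bu_++\nu_+\nabla\dv\bu_+=0,\quad
\mu_-\Delta\bu_-=\nabla\pi,\quad\dv\bu_-=0,\\
&\jp{\bu'}+J\nabla'\zeta=0,\quad\jp{T_{iN}}=0\ \ (i<N),\quad
T_{\pm NN}=\sigma_\pm\Delta'\zeta\quad\text{at }s=0.
\end{aligned}
\end{equation}
Let $\zeta=e^{i\xi\cdot x'}$ and $z=e^{-|\xi||s|}\zeta$. We seek the solution in
the form
\begin{equation}\label{ansatz}
\bu'_\pm=a_{1\pm}\nabla'z+a_{2\pm}s\nabla'\pd_sz,\quad
u_{\pm N}=a_{3\pm}\pd_sz+a_{2\pm}s\pd_s^2z,\quad
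\pi=2\mu_-a_{2-}\pd_s^2z.
\end{equation}
Since $z$ is harmonic on each side,
$\dv\bu=(a_2+a_3-a_1)\pd_s^2z$ and $\Delta\bu=2a_2\nabla\pd_s^2z$. Set
$a_0=a_{2+}+a_{3+}-a_{1+}$. The interior equations become
$$2\mu_+a_{2+}+\nu_+a_0=0,\qquad a_{2-}+a_{3-}=a_{1-},$$
and the interface conditions become
\begin{gather*}
a_{1-}-a_{1+}+J=0,\qquad2\mu_-a_{1-}+\mu_+(2a_{1+}+a_0)=0,\\
2\mu_+a_{1+}+(\mu_++\nu_+)a_0=-\sigma_+,\qquad2\mu_-a_{3-}=-\sigma_-.
\end{gather*}
Let $\omega=\mu_+\mu_-+\nu_+(\mu_++\mu_-)$. These equations have a unique solution,
for which
$$a_0=-\frac{\sigma_+(\mu_++\mu_-)+2\mu_+\mu_-J}{\omega},\qquad
a_{3+}=\frac{a_0}2-\frac{\sigma_+}{2\mu_+},\qquad
a_{3-}=-\frac{\sigma_-}{2\mu_-}.$$
It follows that
\begin{equation}\label{ab0}
-\frac{\jp{\rho u_N}}{\jp{\rho}}=\alpha|\xi|\zeta,\qquad
-\frac{\rho_+}{\jp{\rho}}\dv\bu_+=\beta|\xi|^2z,
\end{equation}
where
$$\beta=-\frac{\rho_+a_0}{\jp{\rho}},\qquad
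\alpha=\frac{\sigma}{2\jp{\rho}^2}
\Bigl(\frac{\rho_-^2}{\mu_-}+\frac{\rho_+^2}{\mu_+}\Bigr)+\frac\beta2.$$
If \eqref{shell} holds, then $J=-\jmath\jp{\rho}/(\rho_+\rho_-)$, and so
\begin{equation}\label{ab}
\beta=\frac1\omega\Bigl(\frac{\sigma\rho_+^2(\mu_++\mu_-)}{\jp{\rho}^2}
-\frac{2\mu_+\mu_-}{\rho_-}\jmath\Bigr),\qquad
\alpha-\beta=\frac{\mu_+\mu_-}{\omega\rho_-}(\jmath+\jmath_c).
\end{equation}
In the sequel, $a_{i\pm},\alpha,\beta$ are evaluated at each point of
$[0,T]\times\Gamma$ for the state $U$, and are regarded as independent of $s$.

\section{Some estimates for auxiliary problems}

We first introduce norms in which tame estimates take the form of ordinary
estimates. Fix $m\geq0$. Put $R=1$ if $m=0$, and $R^{2m}=1+|V|_{m+m_0}$ otherwise.
Interpolation gives $|V|_{m_0+i}\leq CR^{2i}$ for $0\leq i\leq m$. Every coefficient
$a$ in Sects.~2 and 3 is a smooth function of finitely many derivatives of $U$ and
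$\Phi$. Hence
\begin{equation}\label{coef}
|\pd_t^k\nabla^la|\leq CR^{(2k+l-L)_+}\qquad(2k+l\leq2m+L).
\end{equation}
Here $L$ is as large as we please if $m_0$ is large, and both are independent of
$m$. For flat $f$ and $\gamma\geq1$ we set
\begin{gather*}
\|f\|_r=\sum_{2k+l\leq2m}R^{-2k-l}
\|e^{-\gamma t}\pd_t^kf\|_{L_2((0,T),H^{r+l})},\\
\|f\|_r^*=\|f\|_r+\|\pd_tf\|_{r-1},\qquad
\langle f\rangle=\|f\|_1+\gamma^{-1/2}\|\pd_tf\|_0.
\end{gather*}
Only $|r|\leq10$ is used, and $r$ is a nonnegative integer except on $\Gamma$. In
this section and in Sect.~6, $C$ may depend on $m$ but not on $V,R,\gamma$, and
$\gamma$ is large depending on $m$. The trace and extension theorems hold in
these norms, and
\begin{equation}\label{basic}
\|af\|_r\leq C\|f\|_r,\qquad\gamma\|f\|_r\leq\|\pd_tf\|_r,\qquad
\|f\|_1^2\leq C\|f\|_0\|f\|_2.
\end{equation}

A \emph{tangential operator} of order $k$ is a pseudodifferential operator of order
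$k$ on $\Gamma$, with parameters $t$ and $s$, whose local symbols satisfy
\eqref{coef} in $(t,x',s)$ along with the usual bounds in $\xi$. Homogeneous
symbols are cut off near $\xi=0$ and quantized with a fixed atlas. We use the
standard calculus \cite{T}. Operators of order $k$ map $H^{r+k}$ into $H^r$, the
principal symbol of a product is the product of the principal symbols, and
commutation with $\pd_t$, $\pd_s$ or a vector field on $\Gamma$ preserves the order.

Each bound in this calculus involves a fixed number of derivatives of the
symbols. In a chart, higher derivatives of $Pf$, and of the remainder in a
product, are computed by Leibniz' rule. Thus each of our finitely many operations
lowers $L$ by an amount independent of $m$, and $\|Pf\|_r\leq C\|f\|_{r+k}$ for $P$
of order $k$. For functions of $(x',s)$ we use this only with $k\geq0$.

All data in the next three lemmas are flat, and so are the solutions.

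\begin{lem}\label{lem:first}
Let $A$ be a tangential operator of order $1$ whose principal symbol has real
part at least $c|\xi|$.

{\rm(1)} The problem $(\pd_s+A)\phi=f$ for $0<s<s_0$, $\phi|_\Gamma=f_0$, has a unique
smooth solution, and
$$\|\phi\|_r\leq C(\|f\|_{r-1}+\|f_0\|_{r-1/2})\qquad(r\geq1).$$
If $f=Pf_1$ with $P$ tangential of order $1$, then
$\|\phi\|_0\leq C(\|f_1\|_0+\|f_0\|_{-1/2})$.

{\rm(2)} If $A$ is independent of $s$, then $(X_\Gamma+A)\zeta=f$ has a unique flat
solution, and $\|\zeta\|^*_{3/2}\leq C\|f\|_{1/2}$.
\end{lem}

\begin{proof}
G\aa rding's inequality gives, with norms on $\Gamma$,
$$\pd_s\|\phi\|^2_{H^{r-1/2}}+c\|\phi\|^2_{H^r}
\leq C\|f\|^2_{H^{r-1}}+C\|\phi\|^2_{H^{r-1/2}}$$
for every real $r$. This yields existence, uniqueness and the tangential estimate.
Now apply $\pd_t^k$ and $l$ vector fields on $\Gamma$. Each commutator is a first
order operator of norm $O(R^n)$ acting on a derivative of $\phi$ of weight at most
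$2k+l-n$, with $n\geq1$. Induction on $2k+l$ bounds all tangential and time
derivatives. The normal derivatives follow from $\pd_s\phi=f-A\phi$. The proof of
(2) is the same, with $t$ in place of $s$ and the weight $e^{-\gamma t}$ in place
of Gronwall's lemma. The term $\bb'\cdot\nabla'$ has imaginary symbol, and
$\pd_t\zeta$ is estimated from the equation.
\end{proof}

Let $E$ be a fixed Seeley extension operator from $\Omega_+$ to $\Omega$, and put
$\tilde X=\pd_t+E\bb\cdot\nabla$.

\begin{lem}\label{lem:tr}
The equation $\tilde Xy=f$ in $\Omega$ has a unique flat solution, and
$\langle y\rangle\leq C\gamma^{-1/2}\|f\|_1$. If $m=0$ and $w\leq0$, the same estimate
holds on $\Omega_+$ for every flat solution of $Xy=f$ in $\Omega_+$.
\end{lem}

\begin{proof}
The solution is given by the method of characteristics. Apply $\pd_t^k\nabla^l$,
with $2k+l\leq2m+1$, and use the $L_2$ energy inequality. In each commutator at
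least one derivative falls on $E\bb$, and the first $L$ derivatives cost no power
of $R$. Hence $\gamma\|y\|_1\leq C\|y\|_1+C\|f\|_1$. The equation gives
$\|\pd_ty\|_0\leq C\|y\|_1+\|f\|_0$. On $\Omega_+$ the left side of the energy
inequality also contains $-\int_\Gamma w(|y|^2+|\nabla y|^2)\geq0$.
\end{proof}

\begin{lem}\label{lem:st}
The problem
\begin{gather*}
\rho\pd_t\bv-\hDV\bT(\bv,q)=\bff\ \text{ in }\Omega_\pm,\qquad
\hdv\bv_-=f_d\ \text{ in }\Omega_-,\\
\jp{\bv}_\tg=\bh_\tg,\quad\jp{\bT(\bv,q)\bn}_\tg=\bg_\tg,\quad
\bn\cdot\bT_\pm(\bv,q)\bn=g_\pm\ \text{ on }\Gamma,
\end{gather*}
where $\bh,\bg,g_\pm$ are defined on $\Omega$, has a unique flat solution, and
$$\|\bv\|_2+\|\pd_t\bv\|_0+\|q\|_1\leq
C\bigl(\|\bff\|_0+\|f_d\|_1^*+\|\bh\|_2^*+\langle(\bg,g_\pm)\rangle\bigr).$$
The same holds for $\rho\kappa\pd_t\vartheta-\hdv(d\hn\vartheta)=f$ with
$\jp{\vartheta}$ and $\jp{d\hn\vartheta}\cdot\bn$ prescribed, in the roles of $\bh$ and
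$\bg$ respectively.
\end{lem}

\begin{proof}
Solve $\hdv\hn\varphi=f_d$ in $\Omega_-$, $\varphi|_\Gamma=0$, so that
$\|\varphi\|_3^*\leq C\|f_d\|_1^*$. Subtracting $\hn\varphi$ in the liquid and $-\bh$
in the gas, we may assume $f_d=0$ and $\bh=0$. Put
$\bv=(\det\nabla\Phi)^{-1}(\nabla\Phi)\bV$. By Piola's identity and $\pd_s\Phi=\bn$,
the constraints become $\dv\bV_-=0$ and $\jp{\bV}\parallel\pd_s$. They define a closed
subspace of $H^1(\Omega_+)^N\times H^1(\Omega_-)^N$ which is independent of $t$. The
stress conditions are the natural conditions for the symmetric form
$\int\bS(\bv):\hn\tilde\bv\,\det\nabla\Phi\,dx$ on this subspace.

This form is coercive modulo $L_2$. Indeed, in a half-space the partial Fourier
transform of $\dv\bv$ is the sum of two diagonal entries of that of $\bD(\bv)$, in
the directions $\xi$ and $e_N$. Hence $\int|\dv\bv|^2\leq2\int|\bD(\bv)|^2$
(cf.\ \cite[Sect.~5]{S}), and for constant coefficients
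$$\int\bS_+(\bv):\nabla\bv\geq2\min(\mu_+,\nu_+)\int|\bD(\bv)|^2.$$
Localization and Korn's inequality give the claim.

We use Galerkin's method and test with $e^{-2\gamma t}\pd_t\bV$. A boundary term
$\int_\Gamma G\,\pd_t\bV$ is written as an integral of $\pd_s(\chi G\,\pd_t\bV)$ over
one side of the collar, and in the part containing $\pd_t\pd_s\bV$ we integrate by
parts in $t$. With $\|\cdot\|$ the $L_2$ norm weighted by $e^{-\gamma t}$, we obtain
$$\|\pd_t\bV\|+\gamma^{1/2}\|\nabla\bV\|+e^{-\gamma T}\|\nabla\bV(T)\|_{L_2}
\leq C\bigl(\|\bff\|+\|(G,\nabla G)\|+\gamma^{-1/2}\|\pd_tG\|\bigr).$$
Next apply $\pd_t^k$, $k\leq m$, to the weak formulation and test with
$e^{-2\gamma t}\pd_t^{k+1}\bV$. In the commutators from the viscous form we again
integrate by parts in $t$. By \eqref{coef} and \eqref{basic}, all commutators are
absorbed for large $\gamma$ after summation with the weights $R^{-2k}$. Thus
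$\sum_kR^{-2k}\|\pd_t^{k+1}\bv\|$ is bounded as asserted.

The fields $\hn\varphi$ above show that $\hdv$ maps
$\{\bv\in H^1\mid\jp{\bv}_\tg=0\}$ onto $L_2(\Omega_-)$. This gives the pressure.
Together with coercivity, it also gives the usual $H^2\times H^1$ estimate for the
stationary problem by difference quotients. Differentiate tangentially, use
\eqref{coef}, and recover the normal derivatives from the equations. For general
data we get
\begin{multline*}
\|\bv\|_{H^{l+2}}+\|q\|_{H^{l+1}}\leq C\sum_{i\leq l}R^{l-i}
\bigl(\|\bff-\rho\pd_t\bv\|_{H^i}\\
+\|(f_d,\bg,g_\pm)\|_{H^{i+1}}+\|\bh\|_{H^{i+2}}+\|\bv\|_{L_2}\bigr).
\end{multline*}
Apply this to $\pd_t^k(\bv,q)$ for even $l$, by induction on $2k+l$ and, for fixed
$2k+l$, on $l$. The term $\pd_t^{k+1}\bv$ is controlled by the case $(k+1,l-2)$ if
$l\geq2$, and by the energy estimate if $l=0$. Odd $l$ follow by interpolation.
The heat problem is treated in the same way, without the pressure.
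\end{proof}

\section{Analysis of the Lopatinski determinant}

Freeze the coefficients in \eqref{L1} and \eqref{L2}, assume \eqref{shell}, and
insert \eqref{ab0}. The principal parts are
$$(X_\Gamma+w\pd_s)\varrho=\beta|\xi|^2e^{-|\xi|s}\zeta,\qquad
X_\Gamma\zeta+\alpha|\xi|\zeta+w\varrho|_{s=0}=0.$$
For $\varrho=\varrho_0e^{-|\xi|s}$ they become
\begin{equation}\label{ode}
(\pd_t+i\bb'\cdot\xi+|\xi|\bM)\begin{pmatrix}|\xi|\zeta\\ \varrho_0\end{pmatrix}=0,
\qquad\bM=\begin{pmatrix}\alpha&w\\-\beta&-w\end{pmatrix}.
\end{equation}
The Lopatinski determinant is thus governed by
\begin{equation}\label{det}
\det(\lambda-\bM)=\lambda^2-(\alpha-w)\lambda-w(\alpha-\beta).
\end{equation}
If $\jmath<-\jmath_c$, then $w<0$ and $\alpha<\beta$ by \eqref{ab}. In this case $\bM$
has one positive and one negative eigenvalue, and \eqref{ode} has a solution
growing like $e^{c|\xi|t}$. In the opposite case we have the following lemma.

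\begin{lem}\label{lem:lop}
There are an open set $\CO\subset\BC\times\BR^2$ and a smooth function
$p=p(\alpha,\beta,w)$ on $\CO$ such that
\begin{equation}\label{p}
wp^2+(\alpha+w)p+\beta=0,\qquad\re(\alpha+wp)>0,\qquad\re(1+p)>0.
\end{equation}
The set $\CO$ contains all triples given by \eqref{shell} and \eqref{ab} with
$\jmath>-\jmath_c$.
\end{lem}

\begin{proof}
For such a triple, $\alpha>\beta$, and $\beta>0$ if $w\leq0$. The discriminant of
\eqref{det} is
$$\Delta=(\alpha-w)^2+4w(\alpha-\beta)=(\alpha+w)^2-4w\beta.$$
It is positive, by the first expression if $w>0$ and by the second if $w\leq0$.
The root $\lambda_1=(\alpha-w+\sqrt\Delta)/2$ is positive, because
$\sqrt\Delta>|\alpha-w|$ in the first case and $\alpha-w>0$ in the second. Let $\CO$
be the set where $\Delta$, $\lambda_1$ and $(\alpha-\beta)/\lambda_1$ have positive
real parts, and put $p=(\alpha-\beta)/\lambda_1-1$. By \eqref{det},
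$\alpha+wp=\lambda_1$. Hence $(1+p)(\alpha+wp)=\alpha-\beta$, which is the quadratic
equation in \eqref{p}.
\end{proof}

Let $U^0$ be admissible and put $\tilde\alpha=\alpha+i\ba\cdot\xi/|\xi|_g$. By
compactness, if $\delta$ is small, then $(\tilde\alpha,\beta,w)$ stays in a compact
subset of $\CO$. We define tangential operators of order one, independent of $s$,
by
$$\Lambda={\rm Op}(|\xi|_g),\qquad\CA=\alpha\Lambda+\ba\cdot\nabla_g,\qquad
\CB={\rm Op}\bigl(p(\tilde\alpha,\beta,w)|\xi|_g\bigr).$$
By \eqref{p}, Lemma \ref{lem:first} applies to $\Lambda$, $\CA+w\CB$ and
$\Lambda+\chi\CB$. Moreover,
\begin{equation}\label{cancel}
\CB\CA+\CB w\CB+w\Lambda\CB+\beta\Lambda^2\quad\text{has order }1.
\end{equation}

\section{Problem with density and height function}

In this section, we prove Theorem \ref{thm:lin}. All functions are flat. Put
$$Z=\|\zeta\|_{3/2}^*,\qquad D=\|F\|_3^*.$$
By the mapping properties of $\CR$, we have $\|\dot\Phi\|_2^*\leq CZ$.

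\medskip\noindent\textbf{Step 1. Subtraction of the quasi-stationary flow.}
Let $z$ solve $(\pm\pd_s+\Lambda)z=0$ for $0<\pm s<s_0$, with $z|_\Gamma=\zeta$. We have
$(\pm\pd_s+\Lambda)(s^kz)=\pm ks^{k-1}z$. Lemma \ref{lem:first}, applied to these
equations and their time derivatives, gives $\|s^kz\|^*_{k+2}\leq CZ$ for $k\leq8$.

A \emph{term of degree $l$} is a finite sum of expressions $s^kPz$, where $P$ is
tangential of order $l+k$ and vanishes near $|s|=s_0$. A spatial derivative raises
the degree by one, and a factor $s$ lowers it by one. For such a term $f$,
\begin{equation}\label{degree}
\|f\|_0\leq CZ\quad(l=2),\qquad\|f\|^*_{2-l}\leq CZ\quad(l=0,1).
\end{equation}
Following \eqref{ansatz}, we set
\begin{align*}
\CE\zeta&=\chi\bigl\{a_1\nabla_gz+a_2s\nabla_g\pd_sz
+(a_3\pd_sz+a_2s\pd_s^2z)\bn\bigr\}\quad\text{in }\Omega_\pm,\\
\CQ\zeta&=2\chi\mu_-a_{2-}\pd_s^2z\quad\text{in }\Omega_-.
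\end{align*}
These have degrees $1$ and $2$. When we apply a differential operator to them,
the part of highest degree is found by freezing the coefficients at $s=0$ and
replacing $\Lambda$ by $|\xi|_g$. It is therefore given by the calculation of
Sect.~3. Consequently:
\begin{itemize}
\item $\hDV\bT(\CE\zeta,\CQ\zeta)$ has degree $2$;
\item $\hdv\CE_-\zeta$ and $\rho_d^{-1}\rho_+\hdv\CE_+\zeta+\chi\beta\Lambda^2z$ have
degree $1$;
\item $\jp{\bT(\CE\zeta,\CQ\zeta)\bn}_\tg$ and
$\bn\cdot\bT_\pm(\CE\zeta,\CQ\zeta)\bn-\sigma_\pm\Delta_g\zeta$ are traces of terms of
degree $1$;
\item $\jp{\CE\zeta}_\tg=-J\nabla_g\zeta$ and
$-\jp{\rho\CE\zeta}\cdot\bn/\jp{\rho}=\alpha\Lambda\zeta$ exactly.
\end{itemize}

We substitute $\dot\bu=\bv+\CE\zeta$ and $\dot\pi=q+\CQ\zeta$, and put
$$M=\|(\bv,\vartheta)\|_2+\|\pd_t(\bv,\vartheta)\|_0+\|q\|_1.$$
By \eqref{basic}, $\langle(\bv,\vartheta)\rangle\leq C\gamma^{-1/2}M$. System \eqref{L3}
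becomes the pair of problems of Lemma \ref{lem:st} for $(\bv,q)$ and $\vartheta$. By
\eqref{degree}, the norm of their right sides occurring in that lemma is at most
\begin{equation}\label{rhs}
C(\langle\varrho\rangle+Z+\gamma^{-1/2}M+D).
\end{equation}
Here $\pd_t\CE\zeta$ is bounded by $\|\CE\zeta\|_1^*$, and the term $\ell(\zeta)$ in the
velocity jump is the trace of a term of degree $0$. Equations \eqref{L1} and
\eqref{L2} become
\begin{equation}\label{red}
X\varrho=\chi\beta\Lambda^2z+G_0\ \text{ in }\Omega_+,\qquad
(X_\Gamma+\CA)\zeta+w\varrho=g_0\ \text{ on }\Gamma,
\end{equation}
where $g_0=\jp{\rho\bv}\cdot\bn/\jp{\rho}+\ell(\zeta)+f_2$ and
\begin{equation}\label{G0}
\begin{split}
\|G_0\|_1+\|g_0\|_{3/2}&\leq C(\|\varrho\|_1+Z+M+D),\\
\|g_0\|_{1/2}&\leq C(\gamma^{-1/2}(Z+M)+D).
\end{split}
\end{equation}
The loss of regularity is now confined to $\beta\Lambda^2z$. This term is bounded
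only in $\|\cdot\|_0$, while we need $\varrho$ in $\|\cdot\|_1$.

\medskip\noindent\textbf{Step 2. The Volterra transformation.}
We replace $\varrho$ by a new unknown $y$ through
\begin{equation}\label{volt}
\varrho=y+\chi\phi,\qquad(\pd_s+\Lambda)\phi=\CB y\quad(0<s<s_0),\qquad
\phi|_\Gamma=\CB\zeta.
\end{equation}
For fixed $\zeta$ this is a bijection of flat functions on $\Omega_+$. Its inverse is
obtained by solving
\begin{equation}\label{inv}
(\pd_s+\Lambda+\chi\CB)\phi=\CB\varrho,\qquad\phi|_\Gamma=\CB\zeta.
\end{equation}
Put $Y=\langle y\rangle$. Applying Lemma \ref{lem:first} to $\phi$ with $r=1$, and to
$\pd_t\phi$ with $r=0$, we get
\begin{equation}\label{rho}
\langle\phi\rangle+\langle\varrho\rangle\leq C(Y+Z).
\end{equation}
The second equation in \eqref{red} becomes
\begin{equation}\label{zeta}
(X_\Gamma+\CA+w\CB)\zeta=g_0-wy|_\Gamma.
\end{equation}
With $e=X\phi-\beta\Lambda^2z$ and $G=G_0-(X\chi)\phi$, the first becomes
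\begin{equation}\label{y0}
Xy=G-\chi e.
\end{equation}
We show that $e$ has one more derivative than either of its two terms.

First, \eqref{volt} and $(\pd_s+\Lambda)z=0$ give the identity
\begin{equation}\label{e1}
(\pd_s+\Lambda)e=\CB Xy+G_1,\qquad
G_1=[X,\CB]y+[\pd_s+\Lambda,X]\phi-[\Lambda,\beta]\Lambda^2z.
\end{equation}
The first two commutators have the form $P_1+P_0\pd_s$, with $P_k$ tangential of
order $k$. The third has order zero. Hence $\|G_1\|_0\leq C(Y+Z)$.

Secondly, on $\Gamma$ we have
$$e=X_\Gamma\CB\zeta+w(\CB y-\Lambda\CB\zeta)-\beta\Lambda^2\zeta.$$
If \eqref{zeta} holds, we may use it to eliminate $X_\Gamma\zeta$. This gives
$e|_\Gamma=g_1$, where
$$g_1=\CB g_0+[w,\CB]y+[X_\Gamma,\CB]\zeta
-(\CB\CA+\CB w\CB+w\Lambda\CB+\beta\Lambda^2)\zeta.$$
By \eqref{cancel}, \eqref{G0} and \eqref{rho},
$\|g_1\|_{1/2}\leq C(Y+Z+M+D)$.

For arbitrary $(y,\zeta,\bv)$, we define $\tilde e$ by
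\begin{equation}\label{e2}
(\pd_s+\Lambda+\chi\CB)\tilde e=\CB G+G_1,\qquad\tilde e|_\Gamma=g_1.
\end{equation}
Lemma \ref{lem:first} gives
\begin{equation}\label{gain}
\|G-\chi\tilde e\|_1\leq C(Y+Z+M+D).
\end{equation}
We claim that, when \eqref{zeta} holds, \eqref{y0} is equivalent to
\begin{equation}\label{y}
Xy=G-\chi\tilde e\quad\text{in }\Omega_+.
\end{equation}
Indeed, if \eqref{y0} holds, then \eqref{e1} shows that $e$ solves \eqref{e2}, so
$e=\tilde e$. If \eqref{y} holds, then \eqref{e1} and \eqref{e2} give
$(\pd_s+\Lambda)(e-\tilde e)=0$ with zero initial value, so again $e=\tilde e$.

Thus $\CF'(U)W=F$ is equivalent to \eqref{y}, \eqref{zeta} and the problems for
$(\bv,q,\vartheta)$ in Step 1. No assumption on the sign of $w$ has been made.

\medskip\noindent\textbf{Step 3. Proof of (1).}
We seek $y$ on all of $\Omega$, let $Y$ denote its norm there, and replace \eqref{y}
by
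\begin{equation}\label{yext}
\tilde Xy=E(G-\chi\tilde e)+f_*\quad\text{in }\Omega.
\end{equation}
Here $f_*\in C_0^\infty((0,T)\times\Omega_-)$ is given, and we add $\|f_*\|_1$ to $D$.
Equation \eqref{yext} implies \eqref{y}.

Starting from zero, we iterate as follows. Find $y^{n+1}$ from \eqref{yext}, then
$\zeta^{n+1}$ from \eqref{zeta}, and then $(\bv,q,\vartheta)^{n+1}$ from Step 1. Each
right side is evaluated at the latest values available. Lemmas
\ref{lem:first}--\ref{lem:st} and \eqref{rhs}, \eqref{G0}, \eqref{rho},
\eqref{gain} give
\begin{equation}\label{iter}
\begin{split}
Y^{n+1}&\leq C\gamma^{-1/2}(Y^n+Z^n+M^n+D),\\
Z^{n+1}&\leq C(Y^{n+1}+\gamma^{-1/2}(Z^n+M^n)+D),\\
M^{n+1}&\leq C(Y^{n+1}+Z^{n+1}+\gamma^{-1/2}M^n+D).
\end{split}
\end{equation}
The differences of consecutive iterates satisfy the same inequalities with
$D=0$. For large $\gamma$ the scheme is therefore a contraction. The iterates do
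not depend on $m$ or $\gamma$, so the limit is smooth and flat, and $Y+Z+M\leq CD$
for every $m$.

Take $f_*=0$ and fix $\gamma=\gamma(m)$. By \eqref{degree} and \eqref{rho},
$$R^{-2m}|W|_m\leq C\|W\|_0\leq CD.$$
By interpolation, $D\leq C(|F|_2+R^{-2m}|F|_{m+2})$. Since
$R^{2m}\leq1+|V|_{m+m_0}$, this proves (1).

\medskip\noindent\textbf{Step 4. Proof of (2).}
Let $m=0$ and $w\leq0$. Given $W$, define $y$ on $\Omega_+$ by \eqref{volt}. It solves
\eqref{y}, and the second part of Lemma \ref{lem:tr} applies. Hence \eqref{iter}
holds without the superscripts, and $Y+Z+M\leq CD$. All the estimates hold on
$[0,T']$ with the same constants. This proves (2).

\medskip\noindent\textbf{Step 5. Proof of (3).}
Suppose that $w>0$ at a point of $(0,T)\times\Gamma$. The characteristic of $\tilde X$
through this point passes from $\Omega_-$ into $\Omega_+$. Choose $f_*\geq0$ positive
at an earlier point of this curve. Step 3 with $F=0$ gives a flat $W$ with
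$\CF'(U)W=0$.

Suppose that $W=0$. Then $\zeta=0$ and $\bv=0$, and \eqref{inv} gives $y=0$ in
$\Omega_+$. Hence $G=0$, $\tilde e=0$ and $\tilde Xy=f_*$. Integrating along the curve,
we find $y>0$ at points of $\Omega_+$, a contradiction. Theorem \ref{thm:lin} is
proved. \qed

\section{A proof of the main theorems}

We begin with the compatibility conditions.

\begin{lem}\label{lem:comp}
{\rm(1)} If $\CF(U)$ is flat, then all time derivatives of $U$ at $t=0$ are determined
by the initial data, and they depend continuously on the data in $C^\infty$.

{\rm(2)} Let $\Gamma_0,\rho_{0+},\bu_{0-},\theta_{0-}$ be as in Definition \ref{def}, with
$\dv\bu_{0-}=0$, and let $\jmath_0\in C^\infty(\Gamma_0)$. Then there are $\bu_{0+}$ and
$\theta_{0+}$ for which the data are compatible and have phase flux $\jmath_0$.
\end{lem}

\begin{proof}
(1) Suppose that at $t=0$ we know $\pd_t^i(\rho_+,\bu,\theta,h)$ for $i\leq k$ and
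$\pd_t^i\pi_-$ for $i<k$. The kinetic equation gives $\pd_t^{k+1}h$, and hence
$\pd_t^{k+1}\Phi$. The evolution equations then give
$\pd_t^{k+1}(\rho_+,\bu_+,\theta_\pm)$. In the liquid,
$\rho_-\pd_t^{k+1}\bu_-+\hn\pd_t^k\pi_-$ and $\hdv\pd_t^{k+1}\bu_-$ are known, and
\eqref{normal} gives $\pd_t^k\pi_-$ on $\Gamma$. A Dirichlet problem therefore
determines $\pd_t^k\pi_-$, and then $\pd_t^{k+1}\bu_-$ is determined.

(2) Take $\Phi^0={\rm id}$. The recursion in (1) can be run for any data with
$\dv\bu_{0-}=0$. By Borel's lemma, it suffices to arrange that the remaining
interface conditions hold to infinite order. These are the conditions on
$\jp{\bu}_\tg$ and $\jp{\theta}$, which we call Dirichlet conditions, and those on
$\jp{\bS\bn}_\tg$, $\bn\cdot\bT_+\bn$ and the heat flux, which we call Neumann
conditions.

Let $\mathfrak a_l=\pd_s^l(\bu_{0+},\theta_{0+})|_\Gamma$. Induction in the recursion
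shows the following at $t=0$, for $k\geq1$. The derivatives
$\pd_t^k(h,\bu_-,\theta_-)$ involve only $\mathfrak a_l$ with $l\leq2k-2$. The
derivative $\pd_t^k\pi_-$ involves only $l\leq2k$, because $G_-$ in \eqref{normal}
contains no derivatives of the gas variables. The trace of
$\pd_s^i\pd_t^k\rho_+$ involves only $l\leq2k+i-1$. Finally,
$$\pd_s^i\pd_t^k(\bu_+,\theta_+)|_\Gamma=\mathbf K^k\mathfrak a_{2k+i}
+(\text{terms involving only }l<2k+i),$$
where
$\mathbf K={\rm diag}\bigl(\rho_+^{-1}(\mu_+\bI+\nu_+\bn\otimes\bn),\,
d_+/(\rho_+\kappa_+)\bigr)$.

Thus the $k$-th time derivative of the Dirichlet conditions determines
$\mathfrak a_{2k}$ from its predecessors, except for the normal velocity component.
We fix that component by $\jmath_0$ if $k=0$, and set it equal to zero otherwise.
The $k$-th time derivative of the Neumann conditions then determines
$\mathfrak a_{2k+1}$, since $\mathbf K$ is invertible. Borel's lemma in $s$, applied in
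a thin collar, gives $\bu_{0+}$ and a positive $\theta_{0+}$.
\end{proof}

In Borel's lemma the cut-off scales can be chosen uniformly for a bounded family
of coefficient sequences. The resulting sum then tends to zero in $C^\infty$ when
each coefficient does. We use this remark twice below.

Next we recall the Nash--Moser theorem in the form of Saint Raymond \cite{SR}. We
include the proof because we need the estimate of the solution.

\begin{lem}\label{lem:nm}
Let $\CG$ be a $C^2$ map from flat functions $v$ with $|v|_{3m_0}<\delta$ to flat
functions. Assume that $\CG'(v)$ has a right inverse $\Psi(v)$ and that, for
$m\geq m_0$,
\begin{gather*}
|\CG(v)|_m\leq C_m(1+|v|_{m+m_0}),\qquad
|\Psi(v)f|_m\leq C_m(|f|_{m+m_0}+|v|_{m+m_0}|f|_{2m_0}),\\
|\CG'(v)u|_{2m_0}\leq C|u|_{3m_0},\qquad
|\CG''(v)(u,u)|_{2m_0}\leq C|u|_{3m_0}^2.
\end{gather*}
If $\ep=|\CG(0)|_{2m_0}$ is small enough, then $\CG(v)=0$ has a flat solution with
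$|v|_m\leq C_m'\ep^{2/5}$ for every $m$. The required smallness and the $C_m'$ depend
only on $\delta$ and the constants above.
\end{lem}

\begin{proof}
There are operators $S_\tau$, $\tau\geq1$, on flat functions such that, for
$k\leq m$,
$$|S_\tau v|_m\leq C\tau^{m-k}|v|_k,\qquad|v-S_\tau v|_k\leq C\tau^{k-m}|v|_m.$$
To construct them, extend $v$ (by zero for $t<0$, and using charts on $\Gamma$) and
convolve with a kernel scaled by $\tau$ in $t$ and $\tau^{1/2}$ in $x$. The kernel is
a Schwartz function supported in $t\geq0$, with integral one and vanishing higher
moments.

We may assume $\ep>0$. Let $\tau_0^{-10m_0}=\ep$, $\tau_{n+1}=\tau_n^{3/2}$, $v_0=0$ and
$$u_n=-\Psi(v_n)\CG(v_n),\qquad v_{n+1}=v_n+S_{\tau_n}u_n,\qquad
\ep_n=|\CG(v_n)|_{2m_0}.$$
As long as the iterates stay in the ball and $\ep_n\leq1$, we have
$|u_n|_{m_0}\leq C\ep_n$ and $|u_n|_{m-2m_0}\leq C_m(1+|v_n|_m)$ for $m\geq3m_0$. Hence
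$1+|v_{n+1}|_m\leq C_m\tau_n^{2m_0}(1+|v_n|_m)$. Since
$\prod_{k<n}\tau_k\leq\tau_n^2$, we get $1+|v_n|_m\leq C_m\tau_n^{5m_0}$, with a new
constant independent of $\tau_0\geq2$. Taylor's formula gives
$$\ep_{n+1}\leq C\tau_n^{4m_0}\ep_n^2+C_m\tau_n^{10m_0-m}.$$
Take $m=26m_0$. For large $\tau_0$, induction yields $\ep_n\leq\tau_n^{-10m_0}$ and
$|v_{n+1}-v_n|_{3m_0}\leq C\tau_n^{-8m_0}$, so the iterates stay in the ball. Also
$|v_{n+1}-v_n|_m\leq C_m\tau_n^{8m_0}$ for all $m$. Interpolation gives
$|v_{n+1}-v_n|_k\leq C_k\tau_n^{-4m_0}$ for all $k$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ex}]
(1) Let $U^0$ be a state with the given data for which $\CF(U^0)$ is flat. Adding a
flat function to $\bu_+$, we may assume that the kinetic equation and
$\jp{\bu}_\tg=0$ hold exactly. On a short interval $U^0$ is then admissible. Put
$$\CG_\tau(v)=\CF(U^0+v)-(1-\chi(t/\tau))\CF(U^0).$$
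By flatness, $\CG_\tau(0)=\chi(t/\tau)\CF(U^0)\to0$ in $C^\infty$ as $\tau\to0$. By
\eqref{Ftame} and Theorem \ref{thm:lin}(1), the hypotheses of Lemma \ref{lem:nm} hold
uniformly in $\tau$. Hence $\CG_\tau(v)=0$ is solvable for small $\tau$. Then $U^0+v$
is a solution on the interval where $\chi(t/\tau)=1$.

(2) Take $U^0=U$. By Lemma \ref{lem:comp}(1) and Borel's lemma, there are
$V_n\to0$ such that $U+V_n$ takes the $n$-th data and $\CF(U+V_n)$ is flat. Since
$\CF(U+V_n)\to0$, Lemma \ref{lem:nm} applies to $v\mapsto\CF(U+V_n+v)$ for large $n$.
It gives solutions $U+V_n+v_n$ with $v_n\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:un}]
Take $U^0=U$, so that $w=\jmath/\rho_+$.

(1) Let $W$ be flat with $|W|_{4m_0,T'}$ small. Theorem \ref{thm:lin}(2), Taylor's
formula and \eqref{Ftame} give
$$|W|_{0,T'}\leq C|\CF(U+W)|_{m_0,T'}+C|W|_{2m_0,T'}^2.$$
The last term is at most $C|W|_{0,T'}|W|_{4m_0,T'}$ and can be absorbed. This proves
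\eqref{stable}.

Suppose that another smooth solution with the same data differs from $U$. Let
$t_*$ be the last time up to which the two agree, and take $t_*$ as the initial
time. Near $t_*$ the second solution has the form $U+W$, and $W$ is flat by Lemma
\ref{lem:comp}(1). On a short enough interval $|W|_{4m_0}$ is small, so the estimate
just proved gives $W=0$ there. This contradicts the choice of $t_*$.

(2) Let $W\neq0$ be given by Theorem \ref{thm:lin}(3), and put
$$\CG_\ep(v)=\ep^{-1}\CF(U+\ep(W+v)).$$
We have $\CG_\ep'(v)=\CF'(U+\ep(W+v))$ and $\CF(U)=0$. So the hypotheses of Lemma
\ref{lem:nm} hold uniformly for small $\ep>0$. Since $\CF'(U)W=0$, we also have
$\CG_\ep(0)=O(\ep)$. We obtain solutions
$$U_\ep=U+\ep(W+v_\ep),\qquad v_\ep\to0\ \text{ in }C^\infty.$$
They have the same data as $U$, differ from $U$ for small $\ep$, and tend to $U$.

The same argument applies to every solution close to $U$. The solutions with the
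given data in a small open neighbourhood of $U$ thus form a nonempty, locally
closed subset of a Fr\'echet space without isolated points. By Baire's theorem
this set is uncountable. The map $\Phi$ is determined by the interface, so distinct
elements are distinct solutions of \eqref{eq}, \eqref{jump}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Apply Lemma \ref{lem:comp}(2) to the interface, gas density and liquid data of the
equilibrium, with $\jmath_0=1/n$. Each $\mathfrak a_l$ depends continuously on
$\jmath_0$ and takes its equilibrium value at $\jmath_0=0$. We may therefore choose
compatible data that tend to the equilibrium in $C^\infty$. Since $\jmath_c>0$, Theorem
\ref{thm:ex}(2) gives solutions on $[0,T]$ with $\jmath>-\jmath_c$ for large $n$. Now
apply Theorem \ref{thm:un}(2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ill}]
If $U$ were stable, differentiating \eqref{stable} would give
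\begin{equation}\label{linst}
|\zeta|_{0,T'}\leq C|\CF'(U)W|_{m,T'}
\end{equation}
for all flat $W$ and all $T'\leq T$. We construct $W$ violating this inequality.

Replace the variation $\dot f$ of each bulk unknown $f$ by the good unknown
$\dot f-\dot\Phi\cdot\hn f$. Then $\CF'(U)$ is the sum of a differential operator
$\CL$, in which $\zeta$ occurs only on $\Gamma$, and of $\dot\Phi\cdot\hn$ applied to the
interior residuals of $U$. These residuals are flat. The principal part of $\CL$ is
the same as in \eqref{L1}--\eqref{L3}.

Choose coordinates at a point of $\Gamma_0$ where $\jmath<-\jmath_c$, with $g$ Euclidean
there. Set $(t,x)=\ep(\tau,\tilde x)$, $\zeta=\ep\tilde\zeta$ and
$\dot\pi=\ep^{-1}\tilde\pi$, and leave the other unknowns unscaled. After multiplying
each equation by a power of $\ep$, Taylor expansion gives
$\CL\sim\sum_{k\geq0}\ep^k\CL_k$, where the $\CL_k$ have polynomial coefficients. The
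operator $\CL_0$ consists of \eqref{model}, the frozen principal parts of \eqref{L1}
and \eqref{L2}, and the stationary transmission problem for $\vartheta$. Let
$-\lambda<0$ be the negative eigenvalue of $\bM$, and fix $K$ with
$\lambda K>2m+3+N/2$.

Consider the class of functions on $\tau\geq0$ whose Fourier transforms in
$\tilde x'$ are, on each side, finite sums
$$\sum_lc_l(\tau,\xi)\,\tilde s^le^{-|\xi||\tilde s|}.$$
Here the $c_l$ are smooth and supported in $1\leq|\xi|\leq1+1/(2\lambda K)$, and each
of their derivatives is bounded by $C(1+\tau)^Ce^{\lambda|\xi|\tau}$. Functions on the
interface have only the term $c_0$. Every $\CL_k$ preserves this class.

The operator $\CL_0$ maps the class onto itself. To see this, first solve the
stationary problems for velocity, pressure and temperature with $\tilde\zeta=0$.
These are ordinary differential equations in $\tilde s$ whose only characteristic
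roots are $\pm|\xi|$. By the coercivity shown in Lemma \ref{lem:st}, they have unique
decaying solutions, which belong to the class. Then add \eqref{ansatz} with an
unknown $\tilde\zeta$. The coefficients $c_l$ of $\varrho$ with $l\geq1$ satisfy
$$(\pd_\tau+i\bb'\cdot\xi-w|\xi|)c_l=-w(l+1)c_{l+1}+\text{known terms},$$
where $w<0$. The pair formed by $|\xi|\tilde\zeta$ and $c_0$ satisfies \eqref{ode}
with a known right side. Duhamel's formula gives solutions in the class.

Let $W_0$ be a growing solution of $\CL_0W_0=0$ given by \eqref{ode}. The first
component of the corresponding eigenvector is nonzero because $w\neq0$. So we may
take the Fourier transform of $\tilde\zeta_0$ to be
$\varphi(\xi)e^{(\lambda|\xi|-i\bb'\cdot\xi)\tau}$, with smooth $\varphi\neq0$ supported in
the annulus. Solve successively
$$\CL_0W_k=-\sum_{i=1}^k\CL_iW_{k-i}.$$
Multiply $\sum_{k\leq n}\ep^kW_k$ by a fixed cut-off in $x$, and by a cut-off in $\tau$
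which vanishes for $\tau\leq1$ and equals one for $\tau\geq2$. Let $W$ be the
corresponding variation in the original unknowns, and put $T'=K\ep\log(1/\ep)$.

For $t\leq T'$ we have $e^{\lambda|\xi|\tau}\leq\ep^{-\lambda K-1/2}$. The terms with
$k\geq1$ carry a factor $\ep$, so they are negligible in comparison with the lower
bound $\|\tilde\zeta_0(\tau)\|_{L_2}\geq ce^{\lambda\tau}$ near $t=T'$. Therefore
$$|\zeta|_{0,T'}\geq c\,\ep^{1+N/2-\lambda K}.$$
The $W_k$ decrease rapidly in $\tilde x$, so the spatial cut-off contributes
$O(\ep^\infty)$ to $\CF'(U)W$. So do the flat residuals of $U$. The truncation error is
$O(1)$ in $|\cdot|_{m,T'}$ if $n$ is large. The cut-off in time acts only for
$\tau\leq2$, and it contributes $O(\ep^{-2m-2})$. Hence
$$|\CF'(U)W|_{m,T'}\leq C\ep^{-2m-2}.$$
By the choice of $K$, the real or the imaginary part of $W$ violates \eqref{linst} as
$\ep\to0$.
\end{proof}

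\end{document}
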